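\documentclass[12pt]{article}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cD}{{\cal D}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Dir}{{\sf D}}
\newcommand{\M}{{\tt M}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Mass gap, Maxwell frequencies and the stability of the zero-mass
configurations in closed universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total mass density $\M$ of a closed universe, given by the first
eigenvalue of the Sen--Witten operator, is known to vanish only for flat
toroidal universes. This statement is made quantitative, without any bound
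on the curvature. On hypersurfaces of constant mean curvature $\M$ is bounded
from below in terms of the three lowest Maxwell frequencies, and the bound is
attained by vacuum Bianchi II and IX data. On arbitrary hypersurfaces
satisfying the dominant energy condition a bound of the same type holds. Its
coefficient depends only on the product of an isoperimetric length and the
maximum of the mean curvature, and this dependence cannot be removed. If
$\M$ is small on the scale set by two Sobolev constants, then the hypersurface
maps onto the three-torus with non-zero degree, and it carries four
approximate translations with errors of order $\sqrt{\M}$. Thus, at bounded
mean curvature, there is a {\em mass gap} for every topology that admits no
such map.
\end{abstract}

\section{Introduction}
\label{sec-1}

\subsection{Three problems}

\subsubsection{Lower bounds for the total mass in vacuum}

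Szabados \cite{Sz12} associated a total mass density $\M$ with every closed
spacelike hypersurface $\Sigma$, and identified it with a multiple of the
lowest eigenvalue $\alpha_1^2$ of the square of the Sen--Witten operator. His
main result is that, under the dominant energy condition, $\M=0$ only for flat
spacetimes with toroidal spatial topology (see also \cite{Sz13a}). The minimal
configurations have since been studied with a positive cosmological constant
\cite{Sz13b}, and in higher dimensions by Ammann, Gl\"ockle and Kr\"oncke
\cite{AG,AGK}.

These results tell us when the mass is positive, but not how large it is. The
estimate of Hijazi and Zhang \cite{HiZh} involves only the matter fields, and
is trivial in vacuum. If the mean curvature is constant, then the Riemannian
estimates of Friedrich \cite{TFr} and Hijazi \cite{Hi86} apply, but they are
attained only by spaces of constant curvature. So we may ask whether the metric
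of $\Sigma$ forces a definite amount of mass on the universe, even in vacuum
and on general hypersurfaces.

\subsubsection{Closed universes with small mass}

A rigidity theorem comes with a stability problem. For the Riemannian Dirac
operator Ammann and Sprouse \cite{AmSp} showed that a 3-manifold with almost
non-negative scalar curvature and a small eigenvalue is a nilmanifold, provided
its {\em sectional curvature} and diameter are bounded. The stability theorems
of \cite{BrCh,BrXi} are also Riemannian, and in the closed case they start from
a torus rather than from an eigenvalue. In the asymptotically flat case the
mass controls the geometry outside a small exceptional set
\cite{BrFi,FiKr,DoSo}.

We are not aware of such a theorem for $\M$. Here a specifically Lorentzian
difficulty appears: two almost constant spinor fields may be orthonormal in
$L_2$ and yet almost proportional at every point, because the frame that they
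define may be boosted by an arbitrarily large amount. The question is what
prevents this, and what a small value of $\M$ then implies.

\subsubsection{The eigenspinor gauge condition}

In \cite{Sz12,Sz13a} the first eigenspinors were proposed as a substitute for
Witten's gauge condition. It was conjectured in \cite{Sz13a} that they have no
zeros, and hence that they span a two dimensional space. On the round 3-sphere
with vanishing extrinsic curvature this space is four dimensional, so some
restriction is needed. It remains to find conditions under which the first
eigenspinors single out a spin frame.

\subsection{The aims and results of the paper}

We give an answer to each of these questions. Let $\chi$ be the mean curvature
of $\Sigma$, and let $\nu_1\le\nu_2\le\cdots$ be the Maxwell frequencies of its
metric, i.e.\ the absolute values of the eigenvalues of $\curl$ on
divergence-free vector fields. The number of zeros among them is the Betti
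number $b_1(\Sigma)$. Let $\ell$ and $\ell'$ be the two Sobolev constants
defined in (\ref{eq:sob}) below, which are lengths, and put
\begin{equation}
\theta:=1+\ell\sup|\chi|,\qquad Q:=\exp\bigl(C_0\theta^{12}\bigr),
\label{eq:Q}
\end{equation}
where $C_0$ is a sufficiently large universal constant. Under the dominant
energy condition we prove the following.

(1) If $\chi$ is constant, then
\begin{equation*}
\kappa\M\ge\tfrac16\bigl(\nu_1^2+\nu_2^2+\nu_3^2\bigr)+\tfrac29\chi^2,
\end{equation*}
with a further non-negative term containing the matter density and the shear
(Theorem \ref{th:cmc}). The full inequality is an equality for an open set of
Bianchi IX data, including vacuum ones.

(2) On an {\em arbitrary} closed hypersurface $\alpha_1\ge\nu_3/Q$ (Theorem
\ref{th:gap}). The power of $\nu_3$ is optimal, and $Q$ cannot be replaced by a
universal constant.

(3) If $\alpha_1(\ell+\ell')\le1/Q$, then $\Sigma$ maps onto $T^3$ with
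non-zero degree, and the data are close to those of a hypersurface in flat
spacetime, in integral norms and with errors linear in $\alpha_1$ (Theorem
\ref{th:stab}). The rigidity theorem of \cite{Sz12} is the special case
$\alpha_1=0$.

(4) The third eigenvalue always satisfies $\alpha_3\ge1/(Q\ell)$, so the first
eigenspace is two dimensional whenever the mass is small (Proposition
\ref{p:gauge}).

The quantities $\nu_j$, $\ell$ and $\ell'$ contain no derivatives of the metric,
and no bound is imposed on the curvature or on the shear. We do not claim that
the dependence of $Q$ on $\theta$ is optimal, and we do not exclude zeros of
the eigenspinors.

There are two key ingredients. The first is an exact identity for the curl of
the triad of a Dirac eigenspinor. Such divergence-free triads are known
\cite{Fr,Hir}, and the idea of using the current of a spinor to test the
spectrum of $\curl$ is due to Lin and Lin--Lipnowski \cite{Lin,LiLi}. They use
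the single current of a Seiberg--Witten solution, and their bounds contain the
Ricci tensor. We use all three currents, and then only the scalar curvature
remains, which the Hamiltonian constraint controls. (A comparison of $\curl$
with the Dirac operator in the opposite direction is discussed in \cite{Mon}.)
The second ingredient is a lower bound for the symplectic product of the first
two eigenspinors. It limits the boost of their frame in terms of $\theta$ alone.

Section \ref{sec-2} collects the geometrical background. Section \ref{sec-3}
treats constant mean curvature, and section \ref{sec-4} the general case. The
examples of section \ref{sec-5} show in what sense the results are sharp. The
analytic estimates are proven in the appendix.

We use Pauli matrices rather than abstract spinor indices and, unlike
\cite{Sz12}, a {\em positive} definite spatial metric $h$. The indices
$i,j,k,l,m$ run from 1 to 3 and $a,b$ from 0 to 3. Repeated frame indices $k,l$
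are summed, $\eta_{ab}={\rm diag}(1,-1,-1,-1)$, and $\kappa=8\pi G$. The letter
$C$ denotes universal constants, which may change from line to line. All data
are smooth.

\section{Geometrical preliminaries}
\label{sec-2}

\subsection{Norms and Sobolev constants on $\Sigma$}
\label{sub-2.1}

Let $(\Sigma,h)$ be a closed, connected, oriented Riemannian 3-manifold with a
fixed spin structure. Its Levi-Civita derivative is $D$, its scalar curvature
is $R$, and $\Delta=\dv{\rm grad}$. We identify vectors with 1-forms. We write
$[f]$ for the {\em mean value} of $f$ on $\Sigma$, and use the normalized norms
$\|f\|_p:=[|f|^p]^{1/p}$.

The numbers $\nu_j^2$ are the eigenvalues of $\curl^2$ on divergence-free
fields, counted with multiplicity. By the Hodge decomposition and the min-max
principle
\begin{equation}
\nu_j=\min_{V}\ \max_{0\ne Z\in V}\
\frac{\|\curl Z\|_2}{\inf_f\|Z-df\|_2},
\label{eq:minmax}
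\end{equation}
where $V$ runs over the $j$ dimensional spaces of vector fields containing no
non-zero gradient. Let $\ell$ and $\ell'$ be the smallest constants such that
\begin{equation}
\|f-[f]\|_{3/2}\le\ell\,\|df\|_1,\qquad
\inf_{d\xi=0}\|Z-\xi\|_3\le\ell'\,\|\curl Z\|_2
\label{eq:sob}
\end{equation}
for all smooth real functions $f$ and vector fields $Z$. They are finite by the
Sobolev embeddings and, for $\ell'$, the elliptic estimate for coexact forms.
The first is an isoperimetric constant. Since $d$ does not depend on the
metric, $\nu_j$, $\ell$ and $\ell'$ change only by bounded factors when $h$ is
replaced by a uniformly equivalent metric, and the $\nu_j$ are continuous in
the $C^0$ topology.

\subsection{The Sen connection and the Sen--Witten identity}

Let $A=(\chi_{kl})$ be the extrinsic curvature, $\chi$ its trace, $A^\circ$ its
trace-free part, and $A_k$ the vector with components $\chi_{kl}$. The
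constraint equations read
\begin{equation}
2\kappa\mu=R+\chi^2-|A|^2=R+\tfrac23\chi^2-|A^\circ|^2,\qquad
\kappa J=\dv A-d\chi,
\label{eq:con}
\end{equation}
and the dominant energy condition is $\mu\ge|J|$. A non-negative cosmological
constant is included in $\mu$.

The spinor bundle $\mathbb S$ has a Hermitian product
$\langle\,\cdot,\cdot\,\rangle$, antilinear in its first argument, and Pauli
matrices satisfying $\sigma(X)\sigma(Y)=X\cdot Y+{\rm i}\sigma(X\times Y)$. It
also has a $D$-constant antiunitary map $\cC$ with $\cC^2=-1$ and
$\cC\sigma(X)=-\sigma(X)\cC$. The symplectic metric is
$\varepsilon(\psi,\phi):=\langle\cC\psi,\phi\rangle$, and $\sigma(X)$ is skew
with respect to it. The Dirac operator, the Sen connection and the
Sen--Witten operator are
\begin{equation}
\Dir:=-{\rm i}\sigma_kD_k,\qquad
\cD_k:=D_k+\tfrac12\sigma(A_k),\qquad
\cW:=-{\rm i}\sigma_k\cD_k=\Dir-\tfrac{\rm i}{2}\chi .
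\end{equation}
The connection $\cD$ preserves $\varepsilon$, and $\cC\Dir=\Dir\cC$,
$\cC\cW=\cW^*\cC$. The Lichnerowicz formula $\Dir^2=D^*D+\frac14R$ gives
\begin{equation}
\cW^*\cW=D^*D+\tfrac14(R+\chi^2)-\tfrac12\sigma(d\chi)
=\cD^*\cD+\tfrac\kappa2\bigl(\mu+\sigma(J)\bigr),
\label{eq:SW}
\end{equation}
where the second form is the Sen--Witten identity \cite{ReTo}. This is the
operator $2\cD^{AA'}\cD_{A'B}$ of \cite{Sz12}. We denote its eigenvalues, with
complex multiplicity, by $\alpha_1^2\le\alpha_2^2\le\cdots$, where
$\alpha_j\ge0$. In the normalization of \cite{Sz13a,Sz13b}, which is $\sqrt2$
times that of \cite{Sz12}, the total mass density is given by
\begin{equation}
\kappa\M=\tfrac43\alpha_1^2 .
\end{equation}

A section of the Lorentzian vector bundle $\mathbb V(\Sigma)$ is a pair
$K=(N,Z)$ of a lapse and a shift. The Lorentzian product is $NN'-Z\cdot Z'$,
and we measure sizes by $|K|^2:=N^2+|Z|^2$. If $K$ is identified with the
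Hermitian endomorphism $N+\sigma(Z)$ of $\mathbb S$, then its Sen derivative is
\begin{equation}
\cD_kK=\bigl(D_kN+A_k\cdot Z,\ D_kZ+NA_k\bigr).
\label{eq:DK}
\end{equation}
As $A$ is symmetric, $|\curl Z|\le\sqrt2\,|\cD K|$.

\subsection{Pairs of eigenspinors and their currents}

By a {\em pair} with eigenvalue $\alpha^2$ we mean two eigenspinors
$\psi_1,\psi_2$ of $\cW^*\cW$ with $[\langle\psi_r,\psi_s\rangle]=\delta_{rs}$
and
\begin{equation}
\cW\psi_1=-\alpha\,\cC\psi_2,\qquad \cW\psi_2=\alpha\,\cC\psi_1 .
\label{eq:pair}
\end{equation}
For $\alpha>0$ the next lemma is in \cite{Sz13a}. For $\alpha=0$ it is an
instance of the invariance of the mod 2 index \cite{AtSi}.

\begin{lemma}
Every eigenvalue of $\cW^*\cW$ has even multiplicity, and every normalized
eigenspinor is the first member of a pair.
\label{l:pair}
\end{lemma}
\begin{proof}
If $\alpha>0$, then $\alpha^{-1}\cC\cW$ is an antiunitary map of the eigenspace
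to itself with square $-1$. So the multiplicity is even, and we can take
$\psi_2=\alpha^{-1}\cC\cW\psi_1$. Now replace $\chi$ by $s\chi$, $s\in[0,1]$.
By the first form of (\ref{eq:SW}) the eigenvalues are continuous in $s$, and
the positive ones always have even multiplicity. Hence the parity of the
dimension of the kernel is locally constant. At $s=0$ the map $\cC$ acts on the
kernel, so this dimension is even. Any two orthonormal elements of the kernel
form a pair.
\end{proof}

We regard a pair as a map $\Psi=(\psi_1,\psi_2):\mathbb C^2\to\mathbb S$. With
$\tau_0=1$ and the constant Pauli matrices $\tau_i$ we define
\begin{equation}
w:=\varepsilon(\psi_1,\psi_2)=\det\Psi,\qquad
K_a:=\Psi\tau_a\Psi^*=N_a+\sigma(Z_a),
\end{equation}
and abbreviate $N:=N_0=\frac12|\Psi|^2$, $Z:=Z_0$ and $w_0:=[w]$.
Orthonormality means that $[N]=1$ and $[N_i]=0$. For constant $U\in SU(2)$ the
map $\Psi U$ is again a pair. It has the same $w$ and $K_0$, while the $K_i$ are
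rotated among themselves.

Where $w\ne0$, the components of the $K_a/|w|$ form the proper orthochronous
Lorentz matrix covered by $\Psi/\sqrt w$. This gives the following polynomial
identities, which by continuity hold for every $\Psi$:
\begin{equation}
\begin{aligned}
N_aN_b-Z_a\cdot Z_b&=|w|^2\eta_{ab}, &\qquad
N^2-\textstyle\sum_iN_i^2&=|w|^2,\\
\textstyle\sum_iZ_i\otimes Z_i-Z\otimes Z&=|w|^2h, &
Z_1\cdot(Z_2\times Z_3)&=|w|^2N .
\end{aligned}
\label{eq:lor}
\end{equation}
In particular $|w|,|N_a|,|Z_a|\le N$. The Leibniz rule gives
\begin{equation}
|\cD K_a|^2\le4N|\cD\Psi|^2,\qquad |dw|^2\le2N|\cD\Psi|^2,
\label{eq:leib}
\end{equation}
and the mean of the Sen--Witten identity is
\begin{equation}
\|\cD\Psi\|_2^2+\kappa\,[\mu N+J\cdot Z]=2\alpha^2 .
\label{eq:energy}
\end{equation}
Under the dominant energy condition $\mu N+J\cdot Z\ge\mu(N-|Z|)\ge0$.

\section{The mass on hypersurfaces of constant mean curvature}
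\label{sec-3}

\subsection{The key ingredient: the triad of an eigenspinor}

Regard $\mathbb S$ as a real bundle of rank four with the scalar product
$(\cdot,\cdot):={\rm Re}\langle\cdot,\cdot\rangle$. The maps $I_1:=\cC$,
$I_2:={\rm i}\cC$ and $I_3:={\rm i}$ are anticommuting, $D$-constant orthogonal
complex structures. They commute with the skew maps $c_k:=-{\rm i}\sigma_k$,
which satisfy $c_mc_l=-\delta_{ml}+\epsilon_{mlk}c_k$. For a spinor field $\psi$
put $n:=|\psi|^2$, and define vector fields $X_j$ and $Y_j$ by
\begin{equation*}
(X_j)_k:=(I_j\psi,c_k\psi),\qquad (Y_j)_k:=(I_j\psi,D_k\psi).
\end{equation*}

\begin{lemma}
If $\Dir\psi=\beta\psi$, then $\dv X_j=0$, $X_i\cdot X_j=n^2\delta_{ij}$ and
\begin{equation}
\sum_j\|\curl X_j\|_2^2+\bigl[\,3|dn|^2+Rn^2\,\bigr]=8\beta^2[n^2].
\label{eq:triad}
\end{equation}
\end{lemma}
\begin{proof}
Where $\psi\ne0$, both $\{\psi,I_j\psi\}$ and $\{\psi,c_k\psi\}$ are orthogonal
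bases consisting of vectors of length $\sqrt n$. Expanding in them we obtain
$X_i\cdot X_j=n^2\delta_{ij}$ and
\begin{equation*}
\sum_jX_j\cdot Y_j=n\,(c_k\psi,D_k\psi)=-\beta n^2,\qquad
\sum_j|Y_j|^2=n|D\psi|^2-\tfrac14|dn|^2 .
\end{equation*}
At the zeros of $\psi$ these identities are trivial. Since $I_jc_k$ is
symmetric, $D_l(X_j)_k=2(I_j\psi,c_kD_l\psi)$. Its trace is
$2\beta(I_j\psi,\psi)=0$. Its skew part follows from
$\epsilon_{mlk}c_kD_l=c_m\Dir+D_m$, which gives $\curl X_j=2\beta X_j+2Y_j$.
Hence
\begin{equation}
\sum_j|\curl X_j|^2=4\beta^2n^2+4n|D\psi|^2-|dn|^2 .
\label{eq:curlpt}
\end{equation}
By the Lichnerowicz formula $\frac12\Delta n=|D\psi|^2+(\frac14R-\beta^2)n$.
Multiplying this by $4n$ and integrating, we find
$[4n|D\psi|^2]=[(4\beta^2-R)n^2-2|dn|^2]$. Substitution into the mean of
(\ref{eq:curlpt}) yields (\ref{eq:triad}).
\end{proof}

\subsection{A sharp lower bound}

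Let $\lambda_0(\cdot)$ denote the lowest eigenvalue of a Schr\"odinger operator
on functions. It is not less than the minimum of the potential.

\begin{theorem}
Every eigenvalue $\beta$ of the Dirac operator of a closed oriented Riemannian
3-manifold satisfies
\begin{equation}
8\beta^2\ge\nu_1^2+\nu_2^2+\nu_3^2+\lambda_0(-3\Delta+R).
\label{eq:dircurl}
\end{equation}
Consequently, for every closed data set with constant mean curvature,
\begin{equation}
\kappa\M\ge\tfrac16\bigl(\nu_1^2+\nu_2^2+\nu_3^2\bigr)+\tfrac29\chi^2
+\tfrac16\lambda_0\bigl(-3\Delta+2\kappa\mu+|A^\circ|^2\bigr).
\label{eq:cmc}
\end{equation}
\label{th:cmc}
\end{theorem}
\begin{proof}
Normalize the eigenspinor by $[n^2]=1$. Then the $X_j$ are three
$L_2$-orthonormal divergence-free fields, so by the variational principle for
sums of eigenvalues the first term of (\ref{eq:triad}) is at least
$\nu_1^2+\nu_2^2+\nu_3^2$. The second is at least $\lambda_0(-3\Delta+R)$. This
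proves (\ref{eq:dircurl}). For constant $\chi$ we have
$\cW^*\cW=\Dir^2+\frac14\chi^2$, so $\alpha_1^2=\beta_1^2+\frac14\chi^2$, where
$\beta_1^2$ is the lowest eigenvalue of $\Dir^2$. Eliminating $R$ by
(\ref{eq:con}) we obtain (\ref{eq:cmc}).
\end{proof}

No energy condition has been used. If $\mu\ge0$, then all three terms of
(\ref{eq:cmc}) are non-negative, and {\em the first is strictly positive
whenever $b_1(\Sigma)\le2$}.

\section{The mass on arbitrary hypersurfaces}
\label{sec-4}

Throughout this section the dominant energy condition is assumed. All the
statements are scale invariant, so in the proofs {\em we choose the unit of
length such that $\ell=1$}. Then $|\chi|\le\theta-1$.

\subsection{The key ingredient: non-degeneracy of the spin frame}

By (\ref{eq:leib}) and (\ref{eq:energy}), $\|dw\|_1\le2\alpha$. Applying
(\ref{eq:sob}) to the real and imaginary parts of $w$, we get
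\begin{equation}
\|w-w_0\|_1\le4\alpha .
\label{eq:wconst}
\end{equation}
So for small $\alpha$ the function $w$ is almost constant. The main difficulty
is to show that this constant is not too small. The following statement is
proven in the appendix.

\begin{proposition}
Let $\ell=1$, let $C_1$ be any sufficiently large universal constant, and put
$\delta:=\exp(-C_1\theta^{12})$. Then every pair with $\alpha\le\delta^3$
satisfies
\begin{equation}
\sup N\le B:=C\theta^3,\qquad |w_0|\ge\tfrac12\delta^2,
\end{equation}
where $C$ does not depend on $C_1$.
\label{p:nondeg}
\end{proposition}

We fix $C_1$ so large that the finitely many inequalities of the form
$CB^2\delta\le1$ used below all hold, and we put $Q:=\delta^{-20}$. This is of
the form (\ref{eq:Q}). For a pair with $\alpha\le\delta^3$, equations
(\ref{eq:lor})--(\ref{eq:energy}) and the inequality $N-|Z|\ge|w|^2/2N$ give
\begin{equation}
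\|\cD K_a\|_2^2\le8B\alpha^2,\qquad \|dw\|_2^2\le4B\alpha^2,\qquad
\kappa\,[\mu|w|^2]\le4B\alpha^2 .
\label{eq:small}
\end{equation}
Thus the 1-forms $Z_a$ are almost closed. Next we show that they are far from
being exact.

\begin{lemma}
For a pair with $\alpha\le\delta^3$ let $Z_v:=\sum_av_aZ_a$, where the $v_a$
are real constants with $\sum_iv_i^2=1$ and $|v_0|\le1$. Then
$\|Z_v-df\|_2\ge\delta^3$ for every function $f$.
\label{l:exact}
\end{lemma}
\begin{proof}
After an $SU(2)$ rotation of the pair we may assume that $Z_v=v_0Z+Z_3$. Define
the complex vector field $E$ by $E_k:=\varepsilon(\psi_1,\sigma_k\psi_2)$, and
write $n_r:=|\psi_r|^2$ and $z_r:=\langle\psi_r,\sigma\psi_r\rangle$. Then
$Z=\frac12(z_1+z_2)$, $Z_3=\frac12(z_1-z_2)$ and $N_3=\frac12(n_1-n_2)$. From
$\sigma(z_r)=2\psi_r\psi_r^*-n_r$ we obtain $z_1\cdot E=-n_1w$ and
$z_2\cdot E=n_2w$. Together with the Fierz identity for $|E|^2$ this gives
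\begin{equation*}
Z_v\cdot E=-w\,(N+v_0N_3),\qquad |E|^2=2n_1n_2-|w|^2\le2B^2 .
\end{equation*}
In the divergence of $E$ the mean curvature cancels, and by (\ref{eq:pair})
\begin{equation*}
\dv E=-{\rm i}\,\varepsilon(\cW\psi_1,\psi_2)
+{\rm i}\,\varepsilon(\psi_1,\cW\psi_2)=2{\rm i}\alpha N_3 .
\end{equation*}
It is enough to consider the minimizing $f$, for which
$\|df\|_2\le\|Z_v\|_2\le2B$. Since $[N+v_0N_3]=1$, (\ref{eq:wconst}) yields
$|[Z_v\cdot E]|\ge|w_0|-8B\alpha$. On the other hand,
\begin{equation*}
|[df\cdot E]|=|[(f-[f])\dv E]|\le2\alpha B\|df\|_1\le4B^2\alpha .
\end{equation*}
Therefore
$\sqrt2B\,\|Z_v-df\|_2\ge\frac12\delta^2-12B^2\delta^3\ge\frac14\delta^2$,
which implies the claim.
\end{proof}

\subsection{A lower bound for the mass}

\begin{theorem}
Every closed data set satisfying the dominant energy condition obeys
\begin{equation}
\alpha_1\ge\frac{\nu_3}{Q},\qquad\text{i.e.}\qquad
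\kappa\M\ge\frac{4}{3}\,\frac{\nu_3^2}{Q^2}.
\end{equation}
\label{th:gap}
\end{theorem}
\begin{proof}
First suppose that $\alpha_1\le\delta^3$, and choose a pair with eigenvalue
$\alpha_1^2$. By Lemma \ref{l:exact} the span of $Z_1,Z_2,Z_3$ is an admissible
three dimensional space in (\ref{eq:minmax}). Every unit combination of these
fields is the $Z_3$ of a rotated pair, so by (\ref{eq:small}) its curl has norm
at most $4\sqrt B\alpha_1$. Hence
$\nu_3\le4\sqrt B\,\delta^{-3}\alpha_1\le Q\alpha_1$.

Now suppose that $\alpha_1>\delta^3$. Since $\Dir=\cW+\frac{\rm i}2\chi$, we
have $|\beta_1|\le\alpha_1+\frac12\theta$, and (\ref{eq:con}) gives
$R\ge-\frac23\theta^2$. Thus, by (\ref{eq:dircurl}),
\begin{equation*}
\nu_3^2\le8\bigl(\alpha_1+\tfrac12\theta\bigr)^2+\tfrac23\theta^2
\le C\theta^2\delta^{-6}\alpha_1^2\le Q^2\alpha_1^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{Closed universes with small mass}

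For $b_1(\Sigma)\ge3$ we have $\nu_3=0$, and Theorem \ref{th:gap} says nothing.
The next theorem is informative for every topology.

\begin{theorem}
Let a closed data set satisfy the dominant energy condition and
$\alpha_1(\ell+\ell')\le1/Q$. Then there are smooth sections
$\hat K_a=(\hat N_a,\hat Z_a)$ of $\mathbb V(\Sigma)$ with $|\hat K_a|\le Q$,
whose Lorentzian products are $\Omega^2\eta_{ab}$ for a function $\Omega\ge0$,
such that the following hold.
\begin{enumerate}
\item The $\hat K_a$ are approximate translations, and there is little matter:
\begin{equation*}
\|\cD\hat K_a\|_2\le Q\alpha_1,\qquad \|\Omega-1\|_6\le Q\alpha_1\ell,\qquad
\kappa\,[\Omega^2\mu]\le Q\alpha_1^2 .
\end{equation*}
\item We have $|\Omega-1|<\frac12$ outside a closed, possibly empty set $U$ with
smooth boundary, for which
\begin{equation*}
\vol(U)\le Q(\alpha_1\ell)^6\vol(\Sigma),\qquad
\area(\partial U)\le Q\alpha_1^4\ell^3\vol(\Sigma).
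\end{equation*}
\item There is a smooth map $F=(F_a)$ from the universal cover of $\Sigma$ to
Minkowski space, under which the deck transformations become translations,
with
\begin{equation*}
\|dF_a+\hat Z_a\|_3\le Q\alpha_1\ell',\qquad
\Bigl\|\sum_idF_i^2-dF_0^2-h\Bigr\|_{3/2}\le Q\alpha_1(\ell+\ell').
\end{equation*}
\item $\Sigma$ admits a map of non-zero degree onto $T^3$. If $b_1(\Sigma)=3$,
then the translations above form a lattice $\Gamma$ in a spacelike hyperplane,
and $F$ descends to a map of $\Sigma$ into the static flat spacetime
$\mathbb R^{1,3}/\Gamma\approx\mathbb R\times T^3$ whose projection to $T^3$
has non-zero degree.
\end{enumerate}
\label{th:stab}
\end{theorem}
\begin{proof}
Choose a pair with $\alpha=\alpha_1\le\delta^{20}$, and put
$\hat K_a:=K_a/|w_0|$ and $\Omega:=|w|/|w_0|$. By Proposition \ref{p:nondeg},
(\ref{eq:small}) and the Sobolev inequality (\ref{eq:sob6}),
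\begin{equation*}
|\hat K_a|\le\delta^{-3},\qquad
\|\cD\hat K_a\|_2,\ \|d\Omega\|_2,\ \|\Omega-1\|_6\le\delta^{-3}\alpha,\qquad
\kappa[\Omega^2\mu]\le\delta^{-5}\alpha^2 .
\end{equation*}
With (\ref{eq:lor}), this proves the first statement.

The set where $|\Omega-1|>\frac14$ occupies a fraction at most
$(4\delta^{-3}\alpha)^6$ of the volume. By the coarea formula and the
Cauchy--Schwarz inequality,
\begin{equation*}
\int_{1/4}^{1/2}\area\{|\Omega-1|=t\}\,dt
\le\delta^{-3}\alpha\,(4\delta^{-3}\alpha)^3\vol(\Sigma).
\end{equation*}
The function $\Omega$ is smooth where it is positive. By Sard's theorem we can
choose a regular value $t\in(\frac14,\frac12)$ for which the area does not exceed
its average over this interval. Then $U:=\{|\Omega-1|\ge t\}$ proves the second
statement.

By (\ref{eq:sob}) there are smooth closed 1-forms $\xi_a$ with
\begin{equation}
\|\xi_a-\hat Z_a\|_3\le\delta^{-4}\alpha\ell',\qquad
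\|\xi_a\|_3\le2\delta^{-3}.
\label{eq:xi}
\end{equation}
Define $F$ by $dF_a=-\xi_a$. The third statement follows from (\ref{eq:xi}),
H\"older's inequality, the estimate for $\Omega-1$, and the identity
$\sum_i\hat Z_i\otimes\hat Z_i-\hat Z_0\otimes\hat Z_0=\Omega^2h$.

For the fourth, note that
$[|w|^2N]\ge|[wN]|^2\ge(|w_0|-4B\alpha)^2\ge\frac14|w_0|^2$ and $|w_0|\le1$.
Hence, by (\ref{eq:lor}), $[\hat Z_1\cdot(\hat Z_2\times\hat Z_3)]\ge\frac14$.
By (\ref{eq:xi}), replacing the $\hat Z_i$ by the $\xi_i$ changes this mean by at
most $12\delta^{-10}\alpha\ell'<\frac14$. Therefore
\begin{equation}
\int_\Sigma\xi_1\wedge\xi_2\wedge\xi_3\ne0 .
\label{eq:cup}
\end{equation}
By trilinearity there are three integral cohomology classes with non-zero
product. The corresponding maps to $S^1$ define a map to $T^3$ of non-zero
degree.

Finally, let $b_1(\Sigma)=3$. If $\sum_av_a\xi_a$ were exact for some $v$ as in
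Lemma \ref{l:exact}, then by (\ref{eq:xi}) $Z_v$ would be within
$4\delta^{-4}\alpha\ell'<\delta^3$ of a gradient, which is impossible. So the
linear map $\mathbb R^4\to H^1(\Sigma,\mathbb R)$ that sends $v$ to the class of
$\sum_av_a\xi_a$ is onto, and its kernel is a timelike line. Dually, the period
map $H_1(\Sigma,\mathbb R)\to\mathbb R^{1,3}$ is injective with spacelike image.
Thus $\Gamma$ is a lattice in a spacelike hyperplane, and (\ref{eq:cup}) shows
that the degree is not zero.
\end{proof}

In particular, {\em if $\Sigma$ admits no map of non-zero degree onto $T^3$,
then}
\begin{equation}
\kappa\M>\frac{4}{3\,Q^2(\ell+\ell')^2}.
\end{equation}
On such a manifold $\M$ stays away from zero on every family of data with
uniformly equivalent metrics and bounded mean curvature, however large their
curvature or shear may be. In terms of the total mass
${\tt m}:=\M\vol(\Sigma)$, the second statement bounds $\area(\partial U)$ by
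$Q(\kappa{\tt m})^2\ell^3/\vol(\Sigma)$. This is quadratic in the mass, like the
area of a black hole.

For $\alpha_1>0$ the map $F$ need not be an immersion. For $\M=0$ all the errors
vanish, so $F$ is an isometric immersion, and by (\ref{eq:DK}) it has unit normal
$(\hat N_a)$ and extrinsic curvature $A$. Its spatial part $(F_i)$ is a local
diffeomorphism that does not decrease lengths. By completeness it is a covering,
and hence a diffeomorphism onto $\mathbb R^3$. So $\Sigma$ is a torus, and the
data are those of a hypersurface in $\mathbb R^{1,3}/\Gamma$. This recovers the
rigidity theorem of \cite{Sz12,Sz13a}, with no use of {\it pp}-wave geometry.

\subsection{On the eigenspinor gauge condition}

\begin{proposition}
Every closed data set satisfying the dominant energy condition has
$\alpha_3\ge1/(Q\ell)$.
\label{p:gauge}
\end{proposition}
\begin{proof}
Suppose that $\alpha_3\le\delta^3$. Let $\psi_1,\psi_2$ be a pair with eigenvalue
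$\alpha_1^2$, and let $\psi_3$ be a normalized eigenspinor with eigenvalue
$\alpha_3^2$, orthogonal to both. Each $\psi_i$ belongs to a pair, so
$|\psi_i|^2\le2B$, and $\|\cD\psi_i\|_2\le\alpha_3$ by (\ref{eq:SW}). As in
(\ref{eq:wconst}), the functions $w_{ij}:=\varepsilon(\psi_i,\psi_j)$ satisfy
$\|w_{ij}-[w_{ij}]\|_1\le4\alpha_3$. Since the fibres of $\mathbb S$ are two
dimensional,
\begin{equation*}
w_{12}\psi_3+w_{23}\psi_1+w_{31}\psi_2=0 .
\end{equation*}
Take the $L_2$ product with $\psi_3$ and replace each $w_{ij}$ by its mean. By
orthonormality we get $|w_0|\le24B\alpha_3<\frac12\delta^2$, contradicting
Proposition \ref{p:nondeg}.
\end{proof}

Thus, if $\alpha_1\ell<1/Q$, then {\em the first eigenspace is exactly two
dimensional}, as conjectured in \cite{Sz13a}. Under the hypothesis of Theorem
\ref{th:stab} no first eigenspinor vanishes outside $U$, and there
$\hat K_a/\Omega$ is an orthonormal frame, unique up to a constant rotation.

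\section{Examples}
\label{sec-5}

\subsection{Homogeneous universes}

Let $\Sigma=\Gamma\backslash G$ be a compact quotient of a unimodular Lie group
with a left invariant metric. There is a left invariant orthonormal frame with
$\dv e_i=0$ and $\curl e_i=m_ie_i$, where the $m_i$ are constants \cite{Mil}. In
the spin structure defined by this frame, the spinors with constant components
are eigenspinors of $\Dir$, and
\begin{equation*}
\beta^2=\tfrac1{16}(m_1+m_2+m_3)^2,\qquad
R=-\tfrac12\sum_im_i^2+\sum_{i<j}m_im_j .
\end{equation*}
Hence $8\beta^2=\sum_im_i^2+R$. Therefore (\ref{eq:dircurl}) is an equality
whenever the $|m_i|$ are the three lowest frequencies. In that case
(\ref{eq:cmc}) is an equality for every constant diagonal $A$. For such data
$J=0$.

First let $G=SU(2)$. On the unit sphere the frequencies are $2,3,\dots$, and the
fields with frequency 2 are spanned by the left and the right invariant ones
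\cite{Bar}. So the closed Friedmann--Robertson--Walker data give equality. If
$\Gamma$ is a non-abelian finite subgroup, then no non-zero right invariant
field descends to the quotient, and $\nu_3=2<3\le\nu_4$. By continuity, {\em
equality holds for all left invariant metrics near the round one} on this
quotient. The choice $A={\rm diag}(a,-a,0)$ with $2a^2=R$ makes these Bianchi IX
data vacuum. For them the bound of \cite{HiZh} is zero and, unless the metric is
round, those of \cite{TFr,Hi86} are strict.

Next take the Heisenberg nilmanifold with
$h_\epsilon=dx^2+dy^2+\epsilon^2(dz+x\,dy)^2$, $0<\epsilon\le1$. Here
$(m_i)=(0,0,\epsilon)$, $R=-\frac12\epsilon^2$ and $b_1=2$, and
$A=\epsilon h_\epsilon/\sqrt{12}$ gives vacuum Bianchi II data. Decreasing
$\epsilon$ leaves the normalized measure unchanged and does not decrease $|df|$.
So $\ell$ and $\theta$ remain bounded, and the Poincar\'e inequality is uniform.
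The fields with constant components form a $\curl$-invariant space, and those
orthogonal to it have components with zero mean. As the connection coefficients
are $O(\epsilon)$ and the Ricci tensor is $O(\epsilon^2)$, Bochner's formula
bounds the frequencies on this complement from below, uniformly for small
$\epsilon$. Hence $\nu_1=\nu_2=0$, $\nu_3=\epsilon$, and
\begin{equation*}
\kappa\M=\tfrac16\nu_3^2+\tfrac29\chi^2,\qquad \alpha_1=\tfrac12\nu_3 .
\end{equation*}
So the power of $\nu_3$ in Theorem \ref{th:gap} is optimal, and $\ell'$ cannot be
omitted from the hypothesis of Theorem \ref{th:stab}.

Finally, on a flat torus with $A=\epsilon h$ we have $\M=\mu$. This shows that the
power of $\alpha_1$ in the estimate for the matter in Theorem \ref{th:stab} is
optimal.

\subsection{Corrugated hypersurfaces in de Sitter spacetime}

On every Cauchy hypersurface of the de Sitter spacetime $\mathbb R\times S^3$ one
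has $\kappa\M=\Lambda$ (\cite{Sz13b}, Theorem 3.1). Let $\Lambda=3$. We construct
Cauchy hypersurfaces whose metric is almost that of an arbitrarily small sphere.
The method is the Lorentzian version of the Nash--Kuiper corrugation
\cite{Bou}.

Let $\iota$ be a spacelike immersion of $S^3$ with induced metric $h$ and unit
normal $t$, and let $u$ be a function with $s:=|du|^2<1$. Put $r:=\sqrt{1-s}$,
and determine $b(s)\ge0$ by requiring that $r\cosh(b\sin\vartheta)$ have mean 1 in
$\vartheta$. Then $b^2/s$ is smooth and positive on $[0,1)$. Hence
\begin{equation*}
p:=\frac{r\cosh(b\sin\vartheta)-1}{s},\qquad
q:=\frac{r\sinh(b\sin\vartheta)}{\sqrt s}
\end{equation*}
are smooth in $(s,\vartheta)$ and have zero mean in $\vartheta$. Let $\hat p$ and
$\hat q$ be smooth periodic primitives in $\vartheta$, and for large $j$ define
\begin{equation*}
\iota_j:=\exp_\iota\Bigl(j^{-1}\bigl(\hat p(s,ju)\,Du+\hat q(s,ju)\,t\bigr)\Bigr).
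\end{equation*}
The metric induced by $\iota_j$ is
\begin{equation*}
h+(2p+sp^2-q^2)\,du^2+O(1/j)=h-du^2+O(1/j).
\end{equation*}

Start with the totally geodesic unit sphere, whose metric $h_0$ is the sum of the
squares of the differentials of the four Cartesian coordinates. Apply the
construction successively with $u$ equal to $\sqrt{1-\epsilon^2}$ times each of
these coordinates. Every intermediate target metric is at least
$\epsilon^2h_0$, so $s<1$ holds at each step if the previous errors are small
enough. The final metric is as close to $\epsilon^2h_0$ in $C^0$ as we like. The
resulting immersion projects to $S^3$ as a covering, so it is a graph and hence a
Cauchy hypersurface.

As $\epsilon\to0$ we have $\nu_3\to\infty$ and $\ell+\ell'\to0$, while
$\alpha_1=\frac32$. Therefore {\em Theorems \ref{th:gap} and \ref{th:stab} both
fail if $Q$ is replaced by a constant independent of the mean curvature}.

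\section{Appendix: An analysis of the eigenspinors}

Here we prove Proposition \ref{p:nondeg}. We assume the dominant energy condition
and $\ell=1$, and $\Psi$ is a pair with $\alpha\le1$. Subsections \ref{sub-A.2}
and \ref{sub-A.3} adapt the two steps of Moser's method \cite{Mo}. In the second,
the shear is controlled by the mean curvature.

\subsection{The Sobolev inequalities}

The first inequality in (\ref{eq:sob}) extends to Lipschitz functions, and implies
\begin{equation}
\|f-[f]\|_1\le\|df\|_1,\qquad \|f\|_{3/2}\le\|f\|_1+\|df\|_1,\qquad
\|f-[f]\|_6\le C\|df\|_2 .
\label{eq:sob6}
\end{equation}
Only the last needs a comment. If $g\ge0$ vanishes on half of the volume, then
$[g]\le2^{-1/3}\|g\|_{3/2}$, so $\|g\|_{3/2}\le C\|dg\|_1$. Apply this to
$g=(f-m)_\pm^4$, where $m$ is a median of $f$, and use H\"older's inequality.

\subsection{An upper bound for the lapse}
\label{sub-A.2}

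The first form of (\ref{eq:SW}), applied to both members of the pair, gives
\begin{equation*}
\Delta N=|D\Psi|^2+\tfrac12(R+\chi^2)N-d\chi\cdot Z-2\alpha^2N .
\end{equation*}
For any spinor field
$\dv\langle\psi,\sigma\psi\rangle=-2\,{\rm Im}\langle\psi,\cW\psi\rangle-\chi|\psi|^2$.
By (\ref{eq:pair}) we have $\langle\psi_r,\cW\psi_r\rangle=\alpha\bar w$ for
$r=1,2$, and hence $\dv Z=2\alpha\,{\rm Im}\,w-\chi N$. We use this to eliminate
$d\chi$, and then the Hamiltonian constraint, to obtain
\begin{align}
\dv(dN+\chi Z)&=|D\Psi|^2+\bigl(\kappa\mu+\tfrac12|A|^2-\chi^2-2\alpha^2\bigr)N
+2\alpha\chi\,{\rm Im}\,w\nonumber\\
&\ge|D\Psi|^2+\tfrac12|A|^2N-2\theta^2N .
\label{eq:star}
\end{align}

\begin{lemma}
$\sup N\le B:=C\theta^3$.
\label{l:sup}
\end{lemma}
\begin{proof}
Let $q\ge2$, $x^2:=[N^{q-2}|dN|^2]$ and $y^2:=[N^q]$. Multiplying
(\ref{eq:star}) by $N^{q-1}$ and integrating, we get
$x^2\le\theta xy+2\theta^2y^2$, so $x\le2\theta y$. Thus
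$\|d(N^q)\|_1\le2q\theta[N^q]$, and (\ref{eq:sob6}) gives
$\|N\|_{3q/2}\le(3q\theta)^{1/q}\|N\|_q$. We iterate with $q_j=2(3/2)^j$, $j\ge0$.
Since $\sum_j1/q_j=\frac32$ and $[N]=1$,
\begin{equation*}
\sup N\le C\theta^{3/2}\|N\|_2\le C\theta^{3/2}(\sup N)^{1/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{A lower bound for the lapse in measure}
\label{sub-A.3}

Let $0<\delta\le\frac1{16}$ and $\alpha^2\le\delta$. In what follows the
constants $C$ are independent of $\delta$. Put
\begin{equation*}
P:=|A|\sqrt{\frac{N}{N+\delta}},\qquad
\rho:=\frac{|\cD\Psi|}{\sqrt{N+\delta}},\qquad
G:=\frac{|dN|}{N+\delta},\qquad s:=\frac{\delta}{N+\delta}.
\end{equation*}
By (\ref{eq:energy}), $\|\rho\|_2^2\le2\alpha^2/\delta\le2$. By (\ref{eq:DK}) and
(\ref{eq:leib}),
\begin{equation}
dN_a=y_a-A(Z_a),\qquad |y_a|\le2\sqrt N\,|\cD\Psi|,
\label{eq:dN}
\end{equation}
where $y_a$ is the lapse part of $\cD K_a$.

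\begin{lemma}
$\|P\|_2+\|G\|_2\le C\theta$ and
$\|s\|_2^2\le C\theta^4/|\log\delta|+\delta$.
\label{l:log}
\end{lemma}
\begin{proof}
Multiplying (\ref{eq:star}) by $(N+\delta)^{-1}$ and integrating, we find
\begin{equation}
\Bigl[\frac{|D\Psi|^2}{N+\delta}\Bigr]+\tfrac12\|P\|_2^2-2\theta^2
\le\|G\|_2^2+\theta\|G\|_2 .
\label{eq:logtest}
\end{equation}
The difference $\cD\Psi-D\Psi$ has squared norm $\frac12|A|^2N$. Hence
$|D\Psi|^2/(N+\delta)\ge\frac12P^2-\sqrt2P\rho$, and the left hand side of
(\ref{eq:logtest}) is at least $\|P\|_2^2-2\|P\|_2-2\theta^2$.

The eigenvalues of $A$ are at most $\sqrt{2/3}\,|A|+\frac13|\chi|$ in absolute
value. So (\ref{eq:dN}) gives $G\le\sqrt{2/3}\,P+\frac13\theta+2\rho$, and
$\|G\|_2\le\sqrt{2/3}\,\|P\|_2+4\theta$. It is essential that the coefficient
here is less than 1. Substituting into (\ref{eq:logtest}) we obtain
$\frac13\|P\|_2^2\le C\theta\|P\|_2+C\theta^2$, and the first estimate follows.

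Now let $f:=\log(N+\delta)$, so that $\|f-[f]\|_1\le\|G\|_1\le C\theta$. Since
$[N]=1$ and $N\le B$, the set $\{N\ge\frac12\}$ occupies a fraction at least
$1/(2B)$ of the volume, and on it $f\ge-\log2$. Hence $[f]\ge-C\theta^4$, and the
negative part of $f$ has $L_1$ norm at most $C\theta^4$. On $\{N\le\sqrt\delta\}$
we have $f\le\frac14\log\delta$, so this set occupies a fraction at most
$C\theta^4/|\log\delta|$. On it $s\le1$, and elsewhere $s\le\sqrt\delta$. This
gives the second estimate.
\end{proof}

\subsection{A lower bound for the symplectic product}

Consider the functions $u_i:=N_i/(N+\delta)$, which satisfy $|u_i|\le1$. The idea
is that, if $w$ were very small, then $(u_i)$ would be almost a constant unit
vector, which is incompatible with $[N_i]=0$.

By (\ref{eq:dN}),
\begin{equation*}
(N+\delta)\,du_i=y_i-u_iy_0-A(Z_i-u_iZ).
\end{equation*}
Where $N>0$, the section $K_i-(N_i/N)K_0$ has zero lapse, and by (\ref{eq:lor})
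its Lorentzian square is $-|w|^2(1-N_i^2/N^2)$. So its shift has length at most
$|w|$, and $|Z_i-u_iZ|\le|w|+Ns$. Using $|w|\le N$ we obtain
\begin{equation}
|du_i|\le4\rho+P\,\frac{|w|+Ns}{\sqrt{N(N+\delta)}}
\le4\rho+P\Bigl(\sqrt{|w|/\delta}+s\Bigr).
\label{eq:du}
\end{equation}
Where $N=0$ we have $du_i=0$, so the final bound holds everywhere.

By (\ref{eq:lor}), $\sum_iN_iu_i=(N^2-|w|^2)/(N+\delta)\ge N-\delta-|w|$. Since
$[N_i]=0$, equations (\ref{eq:sob6}) and (\ref{eq:du}) and Lemmas \ref{l:sup} and
\ref{l:log} give
\begin{align}
1-\delta-\|w\|_1&\le\sum_i\bigl[N_i(u_i-[u_i])\bigr]\le B\sum_i\|du_i\|_1
\nonumber\\
&\le C\theta^3\Bigl(\frac{\alpha}{\sqrt\delta}
+\theta\sqrt{\frac{\|w\|_1}{\delta}}
+\frac{\theta^3}{\sqrt{|\log\delta|}}+\theta\sqrt\delta\Bigr).
\label{eq:final}
\end{align}

Finally, take $\delta=\exp(-C_1\theta^{12})$ and $\alpha\le\delta^3$. If
$\|w\|_1\le\delta^2$, then the right hand side of (\ref{eq:final}) is at most
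$C\theta^4\sqrt\delta+C/\sqrt{C_1}$. For all sufficiently large $C_1$ this is less
than $\frac12$, uniformly in $\theta\ge1$, while the left hand side exceeds
$\frac12$. Therefore $\|w\|_1>\delta^2$, and by (\ref{eq:wconst})
\begin{equation*}
|w_0|\ge\delta^2-4\delta^3\ge\tfrac12\delta^2 .
\end{equation*}
Together with Lemma \ref{l:sup}, this proves Proposition \ref{p:nondeg}.
\hfill$\Box$

\end{document}
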